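\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{proof}{\noindent {\bf Proof }}
{\hfill $\bullet$ \vspace{0.25cm}}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\1{{\mathbf 1}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{\indent Proposition}
\newtheorem{rem}{\indent Remark}
\newtheorem{lem}{\indent Lemma}
\newtheorem{defin}{\indent Definition}
\newtheorem{cor}{\indent Corollary}
\newtheorem{ass}{\indent Assumption}

\title{Oscillating Hawkes networks with infinite memory:\\ a Poincar\'e--Bendixson theorem beyond Erlang kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider large populations of nonlinear Hawkes processes coupled in a negative feedback loop. For Erlang memory kernels their mean field limit reduces to an ordinary differential equation, and its oscillations have been studied through this reduction. We prove a Poincar\'e--Bendixson theorem which needs no such reduction and no bound on the gain. Started from the empty past, the limit either converges to the equilibrium, and then every solution does, or it converges to a periodic orbit whose range contains the asymptotic range of every solution. The second case occurs whenever the equilibrium is linearly unstable. The theorem holds for convolutions of kernels satisfying a sign condition which does not imply total positivity. We verify this condition for two nonparametric families, and show that a Gamma kernel satisfies it if and only if its shape is $1$, $2$ or a real number at least $3$.
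\end{abstract}

\section{Introduction}

Many neuronal circuits turn a constant drive into rhythmic activity. The simplest mechanism is a loop in which excitation returns, after some lag, as inhibition. The lag is not a single number, since conduction and synaptic integration spread the effect of each spike over time. One would like to know which shapes of this spreading produce a regular rhythm, and which rhythm the network selects when it is switched on.

Ditlevsen and L\"ocherbach (2017) \cite{dl} gave these questions a precise form. They consider $n$ populations of neurons, described by nonlinear Hawkes processes, where population $k$ is driven by population $k+1$ and indices are taken modulo $n$. Extending Delattre, Fournier and Hoffmann (2016) \cite{dfh}, they show that in the large population limit the neurons of population $k$ fire as independent Poisson processes with intensity $f_k(x^k_t)$, where
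\begin{equation}\label{eq:limit}
x^k_t=\int_0^t h_k(t-s)\,f_{k+1}(x^{k+1}_s)\,ds,\qquad 1\le k\le n .
\end{equation}
Here $f_k$ is an increasing {\it spiking rate function} and $h_k$ is a {\it memory kernel}. The integral starts at $0$ because there are no spikes before time $0$.

The aim of this paper is to determine the long time behavior of \eqref{eq:limit} for kernels which admit no finite dimensional Markovian description.

\subsection{Erlang kernels and what is known beyond them}
If the $|h_k|$ are Erlang kernels, that is, Gamma densities of integer shape, then \eqref{eq:limit} is a monotone cyclic system of differential equations. The Poincar\'e--Bendixson theorem of Mallet-Paret and Smith (1990) \cite{mps} applies to it. In this way it is shown in \cite{dl} that for bounded analytic rates an unstable equilibrium is accompanied by a stable periodic orbit, and that in dimension three solutions are attracted to periodic orbits. The later studies of L\"ocherbach (2019) \cite{eva} and Chevallier, Melnykova and Tubikanec (2021) \cite{cmt} use the same kernels. Duval and Lu\c{c}on (2025) \cite[Section 1.5]{duval-lucon} list periodic behavior for more general kernels as a largely open problem.

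The theory of delay equations has a similar boundary. Mallet-Paret and Sell (1996) \cite{mpsell} extended \cite{mps} to discrete delays; see Ivanov and Lani-Wayda (2024) \cite{ilw} for recent developments. These results rest on a Lyapunov function which counts sign changes, and a general distributed delay does not respect this count. The Poincar\'e--Bendixson theory of R.~A.~Smith (1992) \cite{smith} allows distributed delays, under a frequency inequality which ties the kernel to the Lipschitz constant of the feedback. For some distributed delays, periodic solutions have been constructed using symmetries, see e.g.\ Kennedy (2014) \cite{kennedy}.

\subsection{Admissible memory kernels}
Convolution with a kernel diminishes all counts of sign changes only if the kernel is totally positive. This is very restrictive, and fails for every Gamma kernel of non-integer shape, see Karlin (1968) \cite{karlin} and Khare (2020) \cite{khare}. Our starting point is that much less is needed for the solution of \eqref{eq:limit}. Because it starts from the empty past, only one sign change ever travels around the loop.

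In Section \ref{sec:kernels} we call a kernel {\it admissible} if it satisfies a sign condition which preserves this situation. The condition involves arbitrarily many translates of the kernel, since all earlier turns of the loop remain in the memory. Theorem \ref{theo:kernels} verifies it by an energy argument for one family of kernels and by a differential inequality for a second. It also identifies the admissible Gamma shapes as exactly $\{1,2\}\cup[3,\infty)$.

\subsection{The maximal cycle}
Our main result is Theorem \ref{theo:main} in Section \ref{sec:osc}. The solution of \eqref{eq:limit} converges to the equilibrium or to a periodic orbit, and in the second case this orbit has the largest amplitude that the system can sustain. Thus one trajectory decides whether the equilibrium attracts all solutions. For Erlang kernels the theorem identifies the limit of \eqref{eq:limit} in every dimension. Section \ref{sec:finite} draws consequences for finite networks.

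We follow a travelling sign change as in \cite{mps}, and we compare trajectories in the $(x,x')$-plane as in Kaplan and Yorke (1975) \cite{ky}. The energy argument is related to the quadratic forms of \cite{smith}. We do not prove that the periodic orbit is unique or that it is stable from the inside, and we make no claim about \eqref{eq:limit} for kernels outside our class.

\section{Cyclic systems, basic notation and admissible kernels}\label{sec:kernels}

\subsection{The setting}
We work under the following conditions. Admissible kernels are defined in Section \ref{subsec:adm}.

\begin{ass}\label{ass:1}
(i) Each $f_k$ belongs to $C^1(\R)$, with $f_k>0$ and $f_k'>0$.\\
(ii) Exactly one connection is inhibitory: $h_n\le0$, and $h_k\ge0$ for $k<n$.\\
(iii) Each $|h_k|$ is a convolution of finitely many admissible kernels.
\end{ass}

The case $n=1$ is a single inhibitory population. Several inhibitory connections are discussed in Remark \ref{rem:several}.

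A {\it history} is a vector $r=(r_1,\ldots,r_n)$ of bounded measurable functions from $(-\infty,0]$ to $\R_+$. The {\it solution with history $r$} is given for $t\ge0$ by
\begin{equation}\label{eq:history}
x^k_t=\int_{-\infty}^t h_k(t-s)\lambda^{k+1}_s\,ds,\qquad
\lambda^k_s=\begin{cases} r_k(s),& s\le0,\\ f_k(x^k_s),& s>0.\end{cases}
\end{equation}
Equation \eqref{eq:limit} is the case $r=0$. Since $x^n\le0$, we have $\lambda^n_s\le f_n(0)$ for $s>0$, and following the loop bounds the other intensities. Hence solutions exist, are unique, and are bounded in terms of $\|r\|_\infty$, even if the $f_k$ are unbounded.

An {\it entire solution} is a bounded solution on $\R$ with $\lambda^k=f_k(x^k)$ at all times. We write $\A$ for the set of entire solutions. Constant solutions correspond to fixed points of a decreasing scalar map, so there is exactly one, denoted by $x^*$.

\subsection{Admissible kernels}\label{subsec:adm}
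Fix a kernel $K$. For $r\ge0$ and $t>0$, define linear operators on functions $\varphi:\R_+\to\R$ by
\begin{equation}\label{eq:ST}
S_r\varphi(\sigma)=\varphi(r+\sigma),\qquad
T_t\varphi(\sigma)=\varphi(t)K(t+\sigma)-K(t)\varphi(t+\sigma).
\end{equation}
Suppose that past inputs would produce the future output $-\varphi$, and that a positive impulse at time $0$ cancels this output exactly at time $t$. Then the output after time $t$ is a multiple of $T_t\varphi$. An {\it iterate} of $K$ is a function obtained from $K$ by finitely many operations \eqref{eq:ST}.

\begin{defin}\label{def:adm}
A kernel $K\in C^1(\R_+)\cap L^1(\R_+)$ is {\em admissible} if
\begin{enumerate}
\item $K>0$ and $K'/K$ is bounded below on $(0,\infty)$;
\item either $K$ is an exponential, or $K(0)=0$ and $K'/K$ is strictly decreasing;
\item all iterates of $K$ are nonnegative.
\end{enumerate}
We then write $\C=\C(K)$ for the convex cone generated by the iterates, closed under locally uniform convergence.
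\end{defin}

An admissible kernel is log-concave, so it is bounded, tends to $0$, and has $K'\in L^1$.

\begin{lem}\label{lem:cone}
Let $K$ be admissible, with $K'/K\ge-\nu$. Then $S_r$ and $T_t$ preserve $\C$. For every $\varphi\in\C$, the ratio $\varphi/K$ is non-increasing on $(0,\infty)$ and $e^{\nu\sigma}\varphi(\sigma)$ is non-decreasing. If $\varphi\ne0$, then $\varphi>0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
The operators are linear and continuous, so they preserve $\C$. We have
\begin{equation}\label{eq:ratio}
T_t\varphi(\sigma)=K(t)K(t+\sigma)\Big[\frac{\varphi}{K}(t)-\frac{\varphi}{K}(t+\sigma)\Big].
\end{equation}
Since $T_t\varphi\ge0$, the ratio $\varphi/K$ is non-increasing. Then \eqref{eq:ratio} writes $e^{\nu\sigma}T_t\varphi(\sigma)$ as a product of nonnegative non-decreasing functions. The same monotonicity holds for $e^{\nu\sigma}K(\sigma)$, and it is preserved by shifts, sums and limits. The last assertion follows from the two monotonicity properties.
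\end{proof}

\begin{theo}\label{theo:kernels}
(i) Let $\nu>0$, and let $\mu\ne0$ be a positive measure on $(0,\infty)$ without atoms such that $\int(\omega^2\wedge\omega^4)\mu(d\omega)<\infty$. Then $K(t)=e^{-\nu t}G(t)$ is admissible, where
\begin{equation}\label{eq:G}
G(t)=\int_0^\infty\Big(\cos\omega t-1+\frac{\omega^2t^2}{2}\Big)\mu(d\omega).
\end{equation}
(ii) Let $K\in C^1(\R_+)\cap C^4((0,\infty))$ be integrable and satisfy condition 1 of Definition \ref{def:adm}, with $K(0)=0$. Suppose that $u:=-(\log K)''$ satisfies
\begin{equation}\label{eq:curv}
u>0,\qquad (\log u)''\le u/2 .
\end{equation}
Then $K$ is admissible.\\
(iii) The Gamma kernel $t^{\alpha-1}e^{-\nu t}$ is admissible if and only if $\alpha\in\{1,2\}\cup[3,\infty)$.
\end{theo}

\begin{proof}
Multiplying $K$ by an exponential multiplies its iterates by positive functions. In (i) and (iii) we may therefore drop the factor $e^{-\nu t}$ when studying signs.

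(i) The function $G$ is even and of class $C^2$ on $\R$, with $G(0)=G'(0)=G''(0)=0$. It is strictly increasing on $\R_+$ and grows at most like $t^4$. For finitely supported real distributions $D,\tilde D$ of order at most one, put
$$B(D,\tilde D)=\langle D\otimes\tilde D,\,G(s-\tilde s)\rangle .$$
If $D\neq0$ annihilates the functions $1$ and $s$, the polynomial terms of \eqref{eq:G} do not contribute, and
\begin{equation}\label{eq:cpd}
B(D,D)=\int_0^\infty|\hat D(\omega)|^2\mu(d\omega)>0 .
\end{equation}
The inequality is strict because the Fourier transform $\hat D$ has isolated zeros.

Let $\chi\ne0$ be a finitely supported signed measure on $(-\infty,0)$ with $B(\chi,\chi)\le0$. We claim that
\begin{equation}\label{eq:nodouble}
\varphi=G*\chi\quad\mbox{does not satisfy}\quad\varphi(0)=\varphi'(0)=0 .
\end{equation}
Indeed, choose $a,b$ such that $D=\chi-a\delta_0-b\delta_0'$ annihilates $1$ and $s$. The form $B$ vanishes on the span of $\delta_0$ and $\delta_0'$. If $\varphi(0)=\varphi'(0)=0$, then $\chi$ is $B$-orthogonal to this span. So $B(D,D)=B(\chi,\chi)\le0$, contradicting \eqref{eq:cpd}.

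Let $\F$ be the set of those $\varphi=G*\chi$, with $\chi$ as above, which are nonnegative on $\R_+$. We have $T_tG=0$ and $S_rG\in\F$ for $r>0$, and $S_r$ preserves $\F$. It remains to show that $T_t$ preserves $\F$. For $\varphi\in\F$ we have $T_t\varphi=G*\chi_t$, where $\chi_t$ is the translate by $-t$ of $\varphi(t)\delta_0-G(t)\chi$. This measure is nonzero, and
$$B(\chi_t,\chi_t)=G(t)^2B(\chi,\chi)-2\varphi(t)G(t)\varphi(0)\le0 .$$
Since $T_t\varphi(0)=0$, \eqref{eq:nodouble} gives $\varphi(t)G'(t)-G(t)\varphi'(t)\ne0$ for every $t>0$. Thus $\varphi/G$ is strictly monotone. Applying \eqref{eq:nodouble} to $\varphi$ itself shows that $\varphi/G\to+\infty$ at $0$. So $\varphi/G$ has a negative derivative, and $T_t\varphi\ge0$ by \eqref{eq:ratio}. The case $\varphi=S_rG$ also shows that $G'/G$ is strictly decreasing.

(ii) Put $L=K^{1/4}$ and $\ell=L'/L$, a strictly decreasing function. We show that every nonzero iterate $\varphi$ is positive on $(0,\infty)$ and satisfies, for some $r\ge0$,
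\begin{equation}\label{eq:invariant}
4\ell(r+\sigma)\le\frac{\varphi'}{\varphi}(\sigma)\le2\ell(\sigma)+2\ell(r+\sigma),\qquad\sigma>0 .
\end{equation}
This holds for $K$ with $r=0$, and it is preserved by shifts. Assume \eqref{eq:invariant}. If $r=0$, then $T_t\varphi=0$. If $r>0$, put $\psi=\varphi/K$ and $y(\sigma)=L(r+\sigma)/L(\sigma)$. Then \eqref{eq:invariant} reads
$$4(\log y)'\le(\log\psi)'\le2(\log y)'<0 .$$
In particular $T_t\varphi>0$ on $(0,\infty)$. With $Y=y(t)/y(t+\sigma)>1$ we have $\psi(t)/\psi(t+\sigma)\ge Y^2$. Using $Y^2-1\ge2(Y-1)$, we obtain
$$0\le\frac{-\psi'(t+\sigma)}{\psi(t)-\psi(t+\sigma)}\le\frac{-4(\log y)'(t+\sigma)}{Y^2-1}\le\frac{-2y'(t+\sigma)}{y(t)-y(t+\sigma)}\le2\ell(\sigma)-2\ell(t+\sigma).$$
The last inequality is Lemma \ref{lem:three} in the Appendix, and is where \eqref{eq:curv} is used. Adding $4\ell(t+\sigma)$ and using \eqref{eq:ratio} gives \eqref{eq:invariant} for $T_t\varphi$, with $t$ in place of $r$.

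(iii) Put $\beta=\alpha-1$ and $G(t)=t^\beta$. The case $\beta=0$ is immediate. For $\beta=1$, $T_t$ maps $\sigma+r$ to $r\sigma$. For $2<\beta<4$, apply (i) with $\mu(d\omega)$ proportional to $\omega^{-1-\beta}d\omega$. The case $\beta=2$ follows because each iterate depends continuously on $\beta$. For $\beta\ge4$, apply (ii) with $u=\beta/t^2$.

For $\beta<0$ the kernel is not log-concave. Let $0<\beta<2$ with $\beta\neq1$, and suppose that all iterates are nonnegative. Their closed cone contains $1=\lim_{r\to\infty}r^{-\beta}S_rG$, hence the function $\sigma=\lim_{t\to\infty}T_t1/(\beta t^{\beta-1})$. Applying $T_1$, it contains
$$\varphi(\sigma)=(1+\sigma)^\beta-(1+\sigma).$$
This is negative if $\beta<1$. If $1<\beta<2$, then $\varphi(\sigma)/\sigma^\beta=1-\sigma^{1-\beta}+O(1/\sigma)$ approaches its limit from below as $\sigma\to\infty$. So $\varphi/G$ is not non-increasing, and some $T_t\varphi$ takes a negative value.
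\end{proof}

\begin{rem}
Family (i) is a convex cone for each $\nu$. It contains all finite mixtures of Gamma kernels with a common rate and shapes in $(3,5)$. Condition \eqref{eq:curv} says that the kernel is sufficiently peaked. Replacing $K$ by $K^a$ multiplies $u$ by $a$, so \eqref{eq:curv} holds for all large powers of any kernel for which $u>0$ and $(\log u)''/u$ is bounded above. It also holds for the generalized inverse Gaussian kernels $t^\beta e^{-\nu t-\gamma/t}$ with $\beta\ge4$ and $\gamma>0$. For these it reads $\theta(3-\theta^2)\le\beta/2$, where $\theta=\beta t/(\beta t+2\gamma)\in(0,1)$.
\end{rem}

\section{Oscillations of the limit system}\label{sec:osc}

Put $\rho=-\prod_{k}f_k'(x^{*,k})$, and let $\hat H(\zeta)=\prod_k\int_0^\infty e^{-\zeta t}|h_k(t)|\,dt$. The characteristic equation at $x^*$ is
\begin{equation}\label{eq:char}
\rho\,\hat H(\zeta)=1 .
\end{equation}
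A {\it limit point} of a solution $x$ is a locally uniform limit of $x_{\tau_m+\cdot}$ with $\tau_m\to\infty$.

\begin{theo}\label{theo:main}
Grant Assumption \ref{ass:1}, and let $x$ be the solution of \eqref{eq:limit}. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $x_t\to x^*$. In this case $\A=\{x^*\}$, and every solution of \eqref{eq:history} converges to $x^*$.
\item[(b)] There are a non-constant periodic solution $p$, of minimal period $T$, and times $\tau_m$ with $\tau_{m+1}-\tau_m\to T$, such that
$$x_{\tau_m+\cdot}\to p\quad\mbox{locally uniformly, together with first derivatives.}$$
\end{enumerate}
In case (b) we have in addition:
\begin{enumerate}
\item[(b1)] Each $p^k$ has one maximum and one minimum per period, and its derivative vanishes nowhere else. The successive local maxima of $x^k$ decrease to $\max p^k$, and its local minima increase to $\min p^k$.
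\item[(b2)] Every entire solution $z$ satisfies $\min p^k\le z^k_t\le\max p^k$ for all $k$ and $t$. Hence every solution of \eqref{eq:history} is asymptotically within these bounds.
\item[(b3)] If $\|r_k\|_\infty<\min_tf_k(p^k_t)$ for all $k$, then every limit point of the solution with history $r$ is a time shift of $p$.
\end{enumerate}
If \eqref{eq:char} has a root with ${\rm Re}\,\zeta>0$, then (b) holds.
\end{theo}

The instability criterion of \cite{dl} now applies to memory of real order, and gives convergence of the actual limit system.

\begin{cor}
Grant Assumption \ref{ass:1} (i) and (ii). Let $|h_k(t)|=e^{-\nu t}t^{\alpha_k-1}/\Gamma(\alpha_k)$ with $\alpha_k\in\{1,2\}\cup[3,\infty)$, and put $\kappa=\sum_k\alpha_k$. If $\kappa>2$ and
$$|\rho|>\Big(\frac{\nu}{\cos(\pi/\kappa)}\Big)^{\kappa},$$
then the solution of \eqref{eq:limit} converges to a non-constant periodic orbit.
\end{cor}

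\begin{proof}
The kernels are admissible by Theorem \ref{theo:kernels}, and $\zeta=-\nu+|\rho|^{1/\kappa}e^{i\pi/\kappa}$ is a root of \eqref{eq:char} with positive real part.
\end{proof}

\begin{rem}\label{rem:several}
Suppose that an odd number of connections are inhibitory and that the $f_k$ are bounded. Choose signs $s_k$ such that $s_ks_{k+1}h_k$ satisfies Assumption \ref{ass:1} (ii). Replace $\lambda^k$ by $\sup f_k-\lambda^k$ whenever $s_k=-1$, and $x^k$ by $s_kx^k$ plus a constant. This gives a system with one inhibitory connection. Theorem \ref{theo:main} therefore applies to the solution whose history is $0$ when $s_k=1$ and $\sup f_k$ when $s_k=-1$.
\end{rem}

\subsection{A single sign change in linear loops}
Let $K_1,\ldots,K_d$ be admissible, with cones $\C_j$. Let the $q_j$ be continuous with $0<q_j\le Q$, and let $\varphi_j\in\C_j\cap C^1(\R_+)$ with $\varphi_1\ne0$. Consider the linear system
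\begin{equation}\label{eq:linear}
y_j(t)=-\varphi_j(t)+\int_0^tK_j(t-s)I_j(s)\,ds,\qquad I_j=q_jy_{j-1},\qquad y_0=-y_d ,
\end{equation}
for $1\le j\le d$. Its solution is of class $C^1$. The {\it content} of stage $j$ at time $t$ is the output it would produce if its input $I_j$ were switched off:
$$Y^t_j=-S_t\varphi_j+\int_0^tS_{t-s}K_j\;I_j(s)\,ds .$$
Thus $y_j(t)=Y^t_j(0)$, and for $a\le t$,
\begin{equation}\label{eq:restart}
Y^t_j=S_{t-a}Y^a_j+\int_a^tS_{t-s}K_j\;I_j(s)\,ds .
\end{equation}
We extend the index to $j\in\Z$ by making $K_j$, $\C_j$ and $q_j$ periodic with period $d$, and putting $y_{j+d}=-y_j$, $I_{j+d}=-I_j$, $Y_{j+d}=-Y_j$. Then $I_j=q_jy_{j-1}$ and \eqref{eq:restart} hold for all $j$.

\begin{prop}\label{prop:front}
There are times $0=a_0\le a_1\le\cdots\le\infty$ such that, whenever $l\ge1$ and $a_{l-1}<\infty$, we have $a_l>a_{l-1}$ and the following.
\begin{enumerate}
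\item At time $a_{l-1}$, $Y_j\in-\C_j$ for $l\le j<l+d$, and $Y_l\ne0$.
\item On $(a_{l-1},a_l)$, $y_j<0$ for $l\le j<l+d$, and $Y_j\in-\C_j$ for $l<j<l+d$.
\item If $a_l<\infty$, then $y_l(a_l)=0$, $y_l'(a_l)>0$, and $y_j(a_l)<0$ for $l<j<l+d$. Moreover $a_{l+d}\ge a_l+\delta$, where $\delta>0$ depends only on $Q$ and the kernels.
\end{enumerate}
In particular, all zeros of each $y_j$ in $(0,\infty)$ are simple.
\end{prop}

\begin{proof}
Item 1 holds for $l=1$. Assume it for some $l$, and write $a=a_{l-1}$, $K=K_l$, $I=I_l$ and $\varphi=-Y^a_l$. By \eqref{eq:restart}, for $t>a$,
\begin{equation}\label{eq:RH}
\frac{y_l(t)}{\varphi(t-a)}=-1+R(t)H(t),\qquad R(t)=\frac{K(t-a)}{\varphi(t-a)},\qquad H(t)=\int_a^t\frac{K(t-s)}{K(t-a)}I(s)\,ds .
\end{equation}
By Lemma \ref{lem:cone}, $R$ is positive and non-decreasing, and $H(t)\to0$ as $t\downarrow a$. Hence $y_l<0$ just after $a$. Let $b=a_l$ be the first zero of $y_l$ after $a$, possibly infinite.

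1) {\it The other stages.} On $(a,b)$ the input of stage $l+1$ is negative. If $d\ge2$, \eqref{eq:restart} shows that its content stays in $-\C_{l+1}$ and that $y_{l+1}<0$ on $(a,b]$. The same follows successively up to stage $l+d-1$. This gives item 2. It also gives $I=-q_ly_{l+d-1}>0$ on $(a,b)$, and $I(b)>0$ if $d\ge2$ and $b<\infty$.

2) {\it The zero is simple.} Let $b<\infty$. If $d=1$ and $K$ is exponential, $y_l$ solves a scalar linear differential equation and has no zero, so this case does not arise. We have
$$H'(b)=\frac{K(0)I(b)}{K(b-a)}+\int_a^b\frac{K(b-s)}{K(b-a)}\Big[\frac{K'}{K}(b-s)-\frac{K'}{K}(b-a)\Big]I(s)\,ds>0 .$$
Indeed, the first term is positive for an exponential and the second is positive otherwise. Since $R(b)H(b)=1$, the right side of \eqref{eq:RH} is at most $R(b)(H(t)-H(b))$ for $t<b$. Therefore $y_l'(b)\ge K(b-a)H'(b)>0$.

3) {\it The new content.} The equation $y_l(b)=0$ reads $\varphi(b-a)=\int_a^bK(b-s)I(s)\,ds$. Inserting this in \eqref{eq:restart} gives
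\begin{equation}\label{eq:key}
Y^b_l=\frac1{\varphi(b-a)}\int_a^bT_{b-s}S_{s-a}\varphi\;I(s)\,ds\ \in\ \C_l .
\end{equation}
Thus $Y^b_{l+d}\in-\C_{l+d}$. If $d\ge2$, then $Y^b_{l+1}\ne0$ by step 1. If $d=1$, then $K(0)=0$, so $Y^b_l$ has derivative $y_l'(b)>0$ at $0$ and again $Y^b_{l+1}\neq0$. This is item 1 for $l+1$.

4) {\it A full turn takes time.} Multiply the $y_j$ and $K_j$ by $e^{\nu t}$ with $\nu$ large. This preserves the form of \eqref{eq:linear}. By Lemma \ref{lem:cone}, it makes the kernels and the elements of their cones non-decreasing. Now put $a=a_l$ and $b=a_{l+d}$, and suppose that $b-a\le1$. Let
$$\theta=Q(b-a)\max_jK_j(1),\qquad M=\max_{[a,b]}y_l>0 .$$
At time $a$, the stages $l+1,\ldots,l+d-1$ have nonpositive contents. By \eqref{eq:restart} and induction, the positive part $y_{l+d-1}^+$ is at most $\theta^{d-1}M$ on $[a,b]$. Since $Y^a_l\in\C_l$ and $I_l=-q_ly_{l+d-1}$, we can write
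$$y_l(t)=\Phi(t)-\int_a^tK_l(t-s)q_l(s)y^+_{l+d-1}(s)\,ds$$
with $\Phi$ non-decreasing. As $y_l(b)=0$, we get $M\le\Phi(b)\le\theta^dM$. So $\theta\ge1$, which bounds $b-a$ from below. In particular $a_l\to\infty$, and the construction covers all times.
\end{proof}

We also need to know that this structure does not degenerate in the limit.

\begin{prop}\label{prop:limit}
Let $y^{(m)}$ be solutions of systems \eqref{eq:linear} with the same kernels and with common bounds $0<q_0\le q_j\le Q$. Suppose that the inputs $I^{(m)}$ are uniformly bounded, and that $\varphi^{(m)}_j(\sigma)\to0$ as $\sigma\to\infty$, uniformly in $m$. Let $\tau_m\to\infty$, and suppose that $I^{(m)}(\tau_m+\cdot)$ converges locally uniformly on $\R$. Then $y^{(m)}(\tau_m+\cdot)$ has a locally uniform limit $y$, with the following properties.
\begin{enumerate}
\item If some $y_j$ vanishes on an open interval $J$, then all components of $y$ vanish on $[t,\infty)$ for some $t\in J$.
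\item If two consecutive zeros of $y_j^{(m)}(\tau_m+\cdot)$ converge to $a<b$, and $y_j$ has a zero in $(a,b)$, then $y_j$ vanishes on an open interval.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{app:limit}.

\subsection{Proof of Theorem \ref{theo:main}}
Factor $|h_{n-1}|,\ldots,|h_1|,|h_n|$, in this order, into admissible kernels $K_1,\ldots,K_d$. To a solution of \eqref{eq:history} associate $v_j=K_j*w_j\ge0$. Here $w_j=\lambda^{k+1}$ if $K_j$ is the first factor of $|h_k|$, and $w_j=v_{j-1}$ otherwise. Each $x^k$ is one of the $v_j$ up to sign, and $x^n=-v_d$. For $t>0$ we have $w_j=g_j(v_{j-1})$ with $v_0=v_d$. The function $g_1(\xi)=f_n(-\xi)$ has negative derivative, and the other $g_j$ have positive derivative.

We identify solutions with these vectors. From now on $v$ is the solution of \eqref{eq:limit} and $v^*$ is the equilibrium. We use three facts.

{\it Compactness.} We have $v_j'=K_j(0)w_j+K_j'*w_j$ with $K_j'\in L^1$, and the same holds for every solution. So solutions with uniformly bounded histories, shifted by times tending to infinity, have subsequences converging in $C^1_{loc}$ to elements of $\A$. Likewise $\A$ is compact. Since the rates are positive, the components of its elements are bounded away from $0$.

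{\it Negative feedback.} Let $z\in\A$. Then
\begin{equation}\label{eq:F}
\mbox{if $z_j\ge v_j^*$ on some $(-\infty,t]$, or $z_j\le v_j^*$ on some $(-\infty,t]$, then $z=v^*$.}
\end{equation}
Indeed, going once around the loop reverses the inequality. So $z_j=v_j^*$ on this half-line. The other components are then at equilibrium there too, and forward uniqueness applies. Going around the loop also shows that if $z_j$ has a limit at $+\infty$ or at $-\infty$, this limit is $v_j^*$.

{\it Comparison.} Let $\bar v,\tilde v$ be solutions with histories $\bar r\le\tilde r$, where $\bar r_n<\tilde r_n$ on a set of positive measure. By the mean value theorem, $y=\bar v-\tilde v$ solves \eqref{eq:linear} with
$$\varphi_j=\int_{-\infty}^0S_{-s}K_j\;(\tilde w_j-\bar w_j)(s)\,ds\in\C_j,\qquad\varphi_1\ne0 .$$
Similarly, $y=-v'$ solves \eqref{eq:linear} with $\varphi_j=w_j(0+)K_j$, where $w_1(0+)=f_n(0)>0$. In both cases the $q_j$ lie between positive constants, and Proposition \ref{prop:front} applies.

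Fix $j$, and write $\xi(t)=v_j(t)$ and $\xi^*=v_j^*$. Compare $v$ with its own shifts $v(s+\cdot)$, $s>0$, and with the elements of $\A$. The differences have no double zeros, so
\begin{equation}\label{eq:cross}
\begin{array}{l}
\mbox{the curve $t\mapsto(\xi(t),\xi'(t))$, $t>0$, is injective,}\\
\mbox{and it avoids all points $(z_j(s),z_j'(s))$ with $z\in\A$, $s\in\R$.}
\end{array}
\end{equation}
Let $t_0=0$, and let $t_1<t_2<\cdots$ be the positive zeros of $\xi'$. If there are finitely many, the next $t_m$ is $\infty$. On the $m$th {\it arc} $(t_m,t_{m+1})$, $\xi'$ is positive for even $m$ and negative for odd $m$. Put $\xi_m=\xi(t_m)$. If the $m$th arc is infinite, then $\xi(t)\to\xi^*$, and we put $\xi_{m+1}=\xi^*$. On the $m$th arc we write $|\xi'|=V_m(\xi)$. The function $V_m$ is continuous and positive between $\xi_m$ and $\xi_{m+1}$, and $V_m(\xi_{m+1})=0$ if $t_{m+1}<\infty$.

1) {\it The curve spirals inward.} We claim that on arc $m+1$, including its final endpoint if finite, $\xi$ stays strictly between $\xi_m$ and $\xi_{m+1}$. For $m=0$ this holds since $\xi(t)>0=\xi_0$. Assume it for $m$. Arc $m+2$ starts with zero speed at a level where $V_m>0$, and moves in the same direction as arc $m$. By \eqref{eq:cross},
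\begin{equation}\label{eq:slower}
V_{m+2}<V_m
\end{equation}
all along it. Thus it cannot reach $\xi_{m+1}$, where $V_m=0$. This proves the claim. In particular, $\xi(t)$ lies between $\xi_m$ and $\xi_{m+1}$ for all $t\ge t_m$.

2) {\it The spiral encloses all entire solutions.} We show by induction that, whenever $t_m<\infty$,
\begin{equation}\label{eq:enclose}
(-1)^m\,(z_j(t)-\xi_m)>0\qquad\mbox{for all }z\in\A,\ t\in\R .
\end{equation}
This holds for $m=0$. Assume it for an even $m$; the odd case is symmetric. We first claim that
\begin{equation}\label{eq:speed}
z_j'(t)<V_m(z_j(t))\qquad\mbox{whenever $z_j(t)$ is a value of $\xi$ on $(t_m,t_{m+1}]\cap\R$.}
\end{equation}
Equality is excluded by \eqref{eq:cross}. If the reverse inequality held at some time, it would hold at all earlier times, again by \eqref{eq:cross}. But $z_j$ is bounded away from $\xi_m$, by \eqref{eq:enclose} and compactness. So $z_j'$ would be bounded below by a positive constant near $-\infty$, which is impossible.

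Suppose that $t_{m+1}<\infty$. By step 1, the limit points of $v$ have $j$th component at most $\xi_{m+1}$. Then \eqref{eq:F} gives $\xi^*\le\xi_{m+1}$, and \eqref{eq:cross} makes this strict. By \eqref{eq:F}, every $z\in\A$ has $z_j\le\xi^*$ at arbitrarily negative times. By \eqref{eq:speed}, $z_j$ cannot reach $\xi_{m+1}$ from below. This proves \eqref{eq:enclose} for $m+1$.

3) {\it Finitely many arcs force $\A=\{v^*\}$.} Suppose that arc $m$ is infinite, say with $m$ even, and let $z\in\A$. If $z_j(t)<\xi^*$, choose $t'$ on this arc with $\xi(t')=z_j(t)$. By \eqref{eq:speed}, $z_j(t+s)\le\xi(t'+s)<\xi^*$ for all $s>0$. Hence, if $z_j>\xi^*$ at some time, then $z_j\ge\xi^*$ at all earlier times, which contradicts \eqref{eq:F}. So $z_j\le\xi^*$ everywhere, and $z=v^*$ by \eqref{eq:F}.

If $\A=\{v^*\}$, compactness gives case (a). We assume from now on that $\A\ne\{v^*\}$. Then there are infinitely many arcs, and $\xi_{2m}\uparrow\xi_-$, $\xi_{2m+1}\downarrow\xi_+$. By \eqref{eq:enclose} and \eqref{eq:F},
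\begin{equation}\label{eq:range}
\xi_-\le z_j\le\xi_+\quad\mbox{for all }z\in\A,\qquad\xi_-<\xi^*<\xi_+ .
\end{equation}

4) {\it The arcs have bounded length.} Fix $\eta\in(\xi^*,\xi_+)$. For even $m$, let $s_m$ be the time at which arc $m$ crosses $\eta$. If $s_m-t_m$ were unbounded, some limit $z$ of $v(s_m+\cdot)$ would have $z_j$ non-decreasing on $(-\infty,0]$. Its limit at $-\infty$ would be $\xi^*$, and \eqref{eq:F} would contradict $z_j(0)=\eta$. If $t_{m+1}-s_m$ were unbounded, some limit would have $z_j$ non-decreasing on $[0,\infty)$, and thus converging to a value at least $\eta>\xi^*$. This is also impossible. Odd $m$ are treated symmetrically.

5) {\it Convergence.} By step 4 and Proposition \ref{prop:front}, the lengths $t_{m+1}-t_m$, $m\ge1$, lie in a compact subset of $(0,\infty)$. Take any subsequence of even $m$ along which $v(t_m+\cdot)\to z$ and $t_{m+l}-t_m\to b_l$ for all $l\in\Z$. On the intervals $[b_l,b_{l+1}]$, $z_j$ moves monotonically from $\xi_-$ to $\xi_+$ and back. In particular $z'$ is not eventually zero. Proposition \ref{prop:limit}, applied to $-v'$, shows that $z_j'\ne0$ inside these intervals.

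By \eqref{eq:slower}, $V_{2m}$ and $V_{2m+1}$ decrease on $(\xi_-,\xi_+)$ to limits $V^+$ and $V^-$, which do not depend on the subsequence. By $C^1$ convergence, $z_j'=V^+(z_j)$ on the rising arcs and $z_j'=-V^-(z_j)$ on the falling ones. Hence $V^\pm$ are continuous and positive on $(\xi_-,\xi_+)$, and they determine these arcs completely. So $z_j$ is independent of the subsequence and periodic, with minimal period
$$T=\int_{\xi_-}^{\xi_+}\Big(\frac1{V^+(\eta)}+\frac1{V^-(\eta)}\Big)d\eta .$$
Any one component of an entire solution determines the others by successive convolutions. Thus $z=:p$ is unique and has minimal period $T$, and (b) holds with $\tau_m=t_{2m}$. The limit points of $v$ are exactly the shifts of $p$, so the orbit does not depend on the choice of $j$. As $j$ was arbitrary, (b1) follows, and (b2) follows from \eqref{eq:range}.

6) {\it The basin.} Put $V^\pm=0$ at $\xi_-$ and $\xi_+$, and let
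$$D=\{(\eta,\eta'):\ \xi_-\le\eta\le\xi_+,\ -V^-(\eta)\le\eta'\le V^+(\eta)\}.$$
Its boundary is the curve $(p_j,p_j')$, and $(\xi^*,0)$ is an interior point. By \eqref{eq:speed} and its analogue for odd $m$, $(z_j,z_j')$ takes values in $D$ for every $z\in\A$.

Let $\bar v$ be a solution as in (b3). Then $\bar v_j(0)<\xi_-$. Comparison with the shifts of $p$ shows that $(\bar v_j,\bar v_j')$ never meets $\partial D$, so it stays outside $D$. Consequently, for any limit point $z=\lim\bar v(s_m+\cdot)$, the curve $(z_j,z_j')$ stays on $\partial D$. In particular $z\ne v^*$, and by \eqref{eq:F} there are arbitrarily negative intervals on which $z_j'\ne0$. On such an interval, $z_j$ solves $z_j'=V^+(z_j)$ or $z_j'=-V^-(z_j)$, so it coincides with some shift $p_j(\theta+\cdot)$. Apply Proposition \ref{prop:limit} to $y^{(m)}=\bar v-p(\theta-s_m+\cdot)$. It shows that $z=p(\theta+\cdot)$ from some point of the interval onward. Since the interval is arbitrarily negative, $z$ is a shift of $p$. This proves (b3).

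Finally, a root of \eqref{eq:char} with positive real part produces a non-constant entire solution, by Lemma \ref{lem:unstable} in the Appendix. So it excludes (a).\hfill$\bullet$

\section{Consequences for the finite size system}\label{sec:finite}

Let population $k$ consist of $N_k$ neurons, where $N=\sum_kN_k$ and the ratios $N_k/N$ stay bounded away from $0$. The spike train $Z^N_{k,i}$ of its $i$th neuron has intensity $f_k(X^{N,k}_t)$, where
$$X^{N,k}_t=\frac1{N_{k+1}}\sum_{i=1}^{N_{k+1}}\int_{(0,t)}h_k(t-s)\,dZ^N_{k+1,i}(s).$$
For Lipschitz rates these processes are well defined, and they can be constructed by thinning independent Poisson random measures, see \cite{dfh,dl}. In case (a) of Theorem \ref{theo:main} we put $p\equiv x^*$.

\begin{theo}\label{theo:finite}
Grant Assumption \ref{ass:1}, and suppose that the $f_k$ are bounded and Lipschitz.\\
(i) In case (b) there is $c>0$ with the following property. Fix $S>0$ and finitely many neurons, and let $m,N\to\infty$ with $\tau_m\le c\log N$. Then the spike trains of these neurons on $[\tau_m,\tau_m+S]$, shifted to $[0,S]$, converge in total variation to independent Poisson processes with the periodic intensities $f_k(p^k_t)$.\\
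(ii) In both cases, for every $\varepsilon>0$ there are $t_\varepsilon$ and $C_\varepsilon$ such that, for all $N$ and $k$,
$$\sup_{t\ge t_\varepsilon}\P\big(X^{N,k}_t\notin[\min p^k-\varepsilon,\ \max p^k+\varepsilon]\big)\le C_\varepsilon N^{-1/2}.$$
\end{theo}

\begin{proof}
Compensating the spike trains gives
\begin{equation}\label{eq:mart}
X^{N,k}_t=\int_0^th_k(t-s)f_{k+1}(X^{N,k+1}_s)\,ds+M^{N,k}_t,\qquad
\E\,|M^{N,k}_t|^2\le\frac{\|h_k\|_2^2\,\|f_{k+1}\|_\infty}{N_{k+1}} .
\end{equation}
The kernels are bounded, so Gronwall's lemma yields $\E|X^N_t-x_t|\le Ce^{Ct}N^{-1/2}$. Thin the same Poisson measures with the intensities $f_k(x^k_t)$. This gives independent Poisson processes, and a given neuron differs from its copy before time $t$ with probability at most $C'e^{Ct}N^{-1/2}$. The total variation distance between two Poisson processes is at most the $L^1$ distance of their intensities. Thus (i) follows from Theorem \ref{theo:main}, for any $c<1/(2C)$.

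For (ii), compactness and Theorem \ref{theo:main} provide $t_\varepsilon$ such that every solution $\tilde x$ with history bounded by $\max_k\|f_k\|_\infty$ has $\tilde x^k_{t_\varepsilon}$ within $\varepsilon/2$ of the range of $p^k$. Given $t\ge t_\varepsilon$, let $\tilde x$ have as its history the random intensities of the network before time $t-t_\varepsilon$, extended by $0$ at negative times. By \eqref{eq:mart} and Gronwall's lemma on an interval of length $t_\varepsilon$, we have $\E|X^N_t-\tilde x_{t_\varepsilon}|\le C(t_\varepsilon)N^{-1/2}$ uniformly in $t$. Markov's inequality concludes the proof.
\end{proof}

\section{Appendix}

\subsection{An inequality for three translates}
The following lemma is a form of the classical Wronskian criterion for total positivity of order three \cite{karlin}.

\begin{lem}\label{lem:three}
Let $K$ be as in Theorem \ref{theo:kernels} (ii), and put $L=K^{1/4}$ and $\ell=L'/L$. For $r>0$ let $y(\sigma)=L(r+\sigma)/L(\sigma)$. Then for all $t,\sigma>0$,
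$$\frac{-y'(t+\sigma)}{y(t)-y(t+\sigma)}\le\ell(\sigma)-\ell(t+\sigma).$$
\end{lem}

\begin{proof}
Since $\ell'=-u/4<0$, we can write $L''/L=\ell^2+\ell'=\Psi(\ell)$. Differentiating gives $\Psi'(\ell)=2\ell+(\log u)'$, and then $\Psi''(\ell)=2-4(\log u)''/u$. So $\Psi$ is convex by \eqref{eq:curv}.

Put $F(\sigma)=y(t)-y(t+\sigma)$ and $W(\sigma)=L(\sigma)/L(t+\sigma)$. Both increase strictly from the value $0$. Let $\ell_1>\ell_2>\ell_3$ be the values of $\ell$ at $\sigma$, $t+\sigma$ and $r+t+\sigma$. Then
$$\frac{F'}{W'}=\frac{L(r+t+\sigma)}{L(\sigma)}\cdot\frac{\ell_2-\ell_3}{\ell_1-\ell_2},\qquad
\Big(\log\frac{F'}{W'}\Big)'=\frac{\Psi(\ell_2)-\Psi(\ell_3)}{\ell_2-\ell_3}-\frac{\Psi(\ell_1)-\Psi(\ell_2)}{\ell_1-\ell_2}\le0 .$$
Hence $F$ is a concave function of $W$ vanishing at $0$, and $F/W$ is non-increasing. This says that $F'/F\le W'/W$, which is the assertion.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}\label{app:limit}
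Measure time from $\tau_m$, and let $I$ be the limit of the inputs. By dominated convergence, the contents converge locally uniformly to $Y^t_j=\int_{-\infty}^tS_{t-s}K_j\,I_j(s)\,ds$, and $y_j(t)=Y^t_j(0)$. The limit satisfies \eqref{eq:restart} and
$$q_0|y_{j-1}|\le|I_j|\le Q|y_{j-1}| .$$
Since the cones are closed, the sign conditions of Proposition \ref{prop:front} pass to the limit as weak inequalities.

1) We may take $J$ bounded. By item 3 of Proposition \ref{prop:front}, it then contains a bounded number of the times $a^{(m)}_l$. Pass to a subsequence and shrink $J$, so that $J\subset(a^{(m)}_{l-1},a^{(m)}_l)$ for an index $l=l(m)$ which is constant modulo $2d$. We may also assume that $a^{(m)}_{l-1}\to a\in[-\infty,\inf J]$. Then, for $t\in J$, we have $Y^t_i\in-\C_i$ and $I_i(t)\le0$ for $l<i<l+d$. For stage $l$,
$$Y^t_l=-S_{t-a}\varphi+\int_a^tS_{t-s}K_l\;I_l(s)\,ds,\qquad\varphi\in\C_l,\qquad I_l\ge0\ \mbox{ on }(a,\sup J).$$
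If $a=-\infty$, the first term is absent and we put $\varphi=0$.

We claim that if $y_i=0$ on $J$, then $I_i(t)=0$ and $Y_i^t=0$ for all $t\in J$. There are three cases.
\begin{itemize}
\item Let $l<i<l+d$. For $t<t'$ in $J$, \eqref{eq:restart} writes $y_i(t')$ as a sum of two nonpositive terms, so both vanish. The claim follows from the last assertion of Lemma \ref{lem:cone}.
\item Let $i=l$ and $K_l(t)=ce^{-\nu t}$. Then $Y^t_l(\sigma)=y_l(t)e^{-\nu\sigma}$ and $y_l'=-\nu y_l+cI_l$, which gives the claim.
\item Let $i=l$ with $K_l$ not exponential. Suppose that $I_l$ is not identically zero on $(a,\sup J)$. Then $y_l=0$ on $J$ forces $\varphi\ne0$, so $a$ is finite and \eqref{eq:RH} applies. By strict log-concavity, $H$ is positive and strictly increasing near $\sup J$, and so is $RH$. This contradicts $y_l=0$ on $J$. Hence $I_l=0$ on $(a,\sup J)$, and then $\varphi=0$ by Lemma \ref{lem:cone}.
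\end{itemize}
Since $I_i=0$ implies $y_{i-1}=0$, the claim propagates around the loop. So all contents vanish at the times $t\in J$. By \eqref{eq:restart} and Gronwall's lemma, $y=0$ on $[t,\infty)$.

2) After passing to a subsequence and relabelling, the two zeros are $a^{(m)}_j$ and $a^{(m)}_{j+d}$, and $a^{(m)}_{j+d-1}\to c\in[a,b]$. Then $y_j\ge0$ on $[a,b]$, and $Y^a_j,Y^c_j\in\C_j$. Moreover $I_j\ge0$ on $(a,c)$ and $I_j\le0$ on $(c,b)$. Let $y_j(t)=0$ with $a<t<b$.

If $t\le c$, both terms of \eqref{eq:restart} are nonnegative. So $Y^a_j=0$ and $I_j=0$ on $(a,t)$, and $y_j$ vanishes on $(a,t)$. If $t>c$ and $Y^c_j=0$, then $y_j\le0$ on $(c,b)$, so it vanishes there. If $t>c$ and $Y^c_j\ne0$, the computation \eqref{eq:RH} shows that $y_j(s)/Y^c_j(s-c)$ is non-increasing on $(c,b)$. So $y_j$ vanishes on $(t,b)$.\hfill$\bullet$

\subsection{Linear instability}
The next lemma is the usual construction of an unstable manifold.

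\begin{lem}\label{lem:unstable}
If \eqref{eq:char} has a root $\zeta_0$ with ${\rm Re}\,\zeta_0>0$, then $\A\ne\{x^*\}$.
\end{lem}

\begin{proof}
For $y=x-x^*$, the equation of entire solutions is $y={\bf h}*(Ay+{\cal R}(y))$. Here ${\bf h}$ is the matrix kernel with entries ${\bf h}_{k,k+1}=h_k$, $A={\rm diag}(f_k'(x^{*,k}))$, and ${\cal R}$ is $C^1$ with ${\cal R}(0)=0$ and ${\cal R}'(0)=0$. We have $\det({\rm Id}-\hat{\bf h}(\zeta)A)=1-\rho\hat H(\zeta)$. So the linear equation has a nonzero solution $e(t)={\rm Re}(e^{\zeta_0t}b)$ for some complex vector $b$.

The roots in the open right half-plane are isolated. Choose $0<\gamma<{\rm Re}\,\zeta_0$ with no root on the line ${\rm Re}\,\zeta=\gamma$. By Wiener's lemma \cite[Chapter 2]{gls}, the operator $y\mapsto y-{\bf h}*Ay$ has a bounded inverse $U$ on the space of functions with $e^{-\gamma t}y(t)\in L^\infty(\R)$. Consider, on functions defined on $(-\infty,0]$ with norm $\sup_{t\le0}e^{-\gamma t}|y(t)|$, the map
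$$y\mapsto\varepsilon e+U\,{\bf h}*\big(\1_{(-\infty,0]}{\cal R}(y)\big).$$
For small $\varepsilon>0$ it is a contraction of a small ball. Its fixed point is nonzero, and solves the nonlinear equation on $(-\infty,0]$. Continuing it forward by \eqref{eq:history} gives an element of $\A$ other than $x^*$.
\end{proof}

\end{document}
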